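# Exact summation of the Christ–Geller Szegő kernel, and non-analytic Bergman kernels of tubes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamimoto wrote the Szegő and Bergman kernels of $\{\operatorname{Im}z_2>(\operatorname{Re}z_1)^{2m}\}$, with pole at the origin, as generalized Borel sums of Christ's singular solutions. His formula holds in two sectors of opening $\pi/(2m-1)$, and he conjectured that its transcendental exponents can be replaced by integers. We prove the integer formula at every point other than the pole, and we turn it into a geometrically convergent series. We show that it fails for every strictly pseudoconvex pole, and we answer Kamimoto's question on the decay of his Borel transform. We also prove off-diagonal non-analyticity of the Bergman kernel for all tubes over bounded, weakly convex, real-analytic bases, in every dimension.

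## 1. Results

### 1.1 Setting

Fix an integer $m\ge2$ and put
$$n=2m,\quad n'=\frac n{n-1},\quad \theta=\frac{\pi}{2(n-1)},\quad \kappa=\pi\tan\theta,\quad c_1=2(n-1)n^{-n'},\quad c_2=\frac{c_1\cos\theta}{\pi},$$
$$\varphi(v)=\int_{\mathbb R}e^{-2w^n+2vw}\,dw,\qquad P(u)=\int_{\mathbb R}\frac{e^{uv}}{\varphi(v)}\,dv .$$
The zeros of $\varphi$ are purely imaginary [Po] and simple [KKK]. Write them as $\pm ia_j$ with $0<a_1<a_2<\cdots$, and put $b_j=2\pi i/\varphi'(ia_j)$.

Let $D=\{\operatorname{Im}z_2>(\operatorname{Re}z_1)^n\}$. For $z,w\in\overline D$ put
$$u=z_1+\bar w_1=x+iy,\qquad s=-i(z_2-\bar w_2).$$
Fix $\nu\ge0$, let $N=n(\nu+1)$, and define
$$K(u,s)=\int_0^\infty e^{-s\tau}P(u\tau^{1/n})\tau^\nu d\tau,\qquad S_j(u,s)=\int_0^\infty e^{-s\tau\pm ia_ju\tau^{1/n}}\tau^\nu d\tau .$$
Here $\pm$ is the sign of $y$, and either sign may be used if $y=0$. If $u=0$ and $s\in i\mathbb R\setminus\{0\}$, we integrate along $\arg\tau=-\arg s$, which gives the limit from $\operatorname{Re}s>0$.

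By Nagel's formula ([Na]; see [Ka96, §§0, 3]), the Szegő and Bergman kernels of $D$ are constant multiples of $K$, with $\nu=1/m$ and $\nu=1+1/m$ respectively. The $S_j$ are Christ's singular solutions of the tangential Cauchy–Riemann equation [Ch91].

### 1.2 Previous results

Christ and Geller [CG] proved that the Szegő kernel of $D$ is not real analytic off the diagonal. A formal residue calculation gives $K=\sum b_jS_j$, but this series diverges.

Kamimoto's main theorems [Ka96, Theorems 1.1 and 1.2] concern $w=0$, $z\in\partial D$ and $|\arg z_1\mp\pi/2|<\theta$. They give
$$K=\int_0^\infty e^{-p}\sum_{j\ge1}b_jS_j\frac{p^{f(j)}}{\Gamma(f(j)+1)}\,dp, \tag{1.1}$$
where the proof takes $f(j)=c_2a_j^{n'}-\frac14$. They also state that the inner sum is $O(p^{-1/4})$. In Remark 2, Kamimoto conjectures that $f(j)$ can be replaced by $j$, and asks whether the order $-1/4$ is optimal. (Statements and numbering refer to the arXiv version.) I know of no later work that settles either question or removes the restriction to sectors.

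Later work extended the qualitative conclusion. Francsics and Hanges [FH98, FH01] and Kamimoto [Ka01] proved off-diagonal non-analyticity for weakly pseudoconvex real-analytic tubes in $\mathbb C^2$. For bounded convex real-analytic bases in any dimension, [FH01] gives analyticity off the diagonal in the strongly convex case, and relates the singular pairs to characteristic lines in the weakly convex case.

### 1.3 New results

Let
$$\mathcal R=\{(u,s)\ne(0,0):\operatorname{Re}s\ge x^n\},\qquad H(p)=\sum_{j\ge1}b_jS_j(u,s)\frac{p^j}{j!}.$$
The set $\mathcal R$ covers all pairs $z\neq w$ in $\overline D$ with $\operatorname{Re}z_1\cdot\operatorname{Re}w_1\le0$. In particular, it covers **every** $z\ne w$ when $w$ is a weakly pseudoconvex boundary point, such as $w=0$.

**Theorem 1.** There are $q>0$ and $0<\rho<1$, depending only on $m$, such that the following hold on all of $\mathcal R$.

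(i) The kernel is the classical Borel sum of $\sum b_jS_j$:
$$K=\int_0^\infty e^{-p}H(p)\,dp,\qquad |H(p)|\le \frac{C_\nu\,e^{\rho p}}{(|u|^n+|s|)^{\nu+1}}\quad(p\ge0).$$

(ii) The kernel is the sum of the convergent series
$$K=\sum_{k\ge1}T_k,\qquad T_k=\frac1{(1+q)^{k+1}}\sum_{j=1}^k\binom kj q^{k-j}b_jS_j .$$
With $C$ independent of $\nu$, its terms satisfy
$$|T_k|\le\frac{C_\nu\,\rho^k}{(|u|^n+|s|)^{\nu+1}},\qquad |T_k|\le C\rho^k\frac{\Gamma(N)}{(a_1|y|)^{N}}\quad(y\neq0).$$

Part (i) is (1.1) with $f(j)=j$ and with no restriction to sectors. Up to sign, $\partial_s$ replaces $\nu$ by $\nu+1$. So the last estimate gives geometric convergence in a Gevrey norm of order $2m$ in $\operatorname{Re}z_2$. Both that order and the constant $a_1$ are optimal, by [Ka96, §6].

To answer Kamimoto's second question, let $H_h(p)$ be the inner sum in (1.1) with $f(j)=c_2a_j^{n'}+h$, where $h>-1$.

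**Theorem 2.** Let $(u,s)\in\mathcal R$, $y\ne0$ and $|y|\ge|x|\tan\frac{\pi}{2n}$. Then $K=\int_0^\infty e^{-p}H_h(p)\,dp$. As $p\to+\infty$,
$$H_h(p)\sim A\,p^h(\log p)^{-1/n'}\quad(s\ne0),\qquad H_h(p)\sim A\,p^h(\log p)^{(N-1)/n'}\quad(s=0),$$
where $A\neq0$ does not depend on $p$.

These sectors have opening $\pi-\pi/n$ and contain Kamimoto's. For $h=-1/4$, the theorem shows that the power $-1/4$ is optimal. It also shows that at $s=0$ the bound stated in [Ka96] needs a logarithmic factor.

The next result shows that two features of Theorem 1 cannot be removed.

**Theorem 3.**

(a) If $w\in\partial D$ is strictly pseudoconvex, then every neighbourhood of $w$ contains a nonempty open set of points $z\in\partial D$ at which $\int_0^\infty e^{-p}H(p)\,dp$ diverges.

(b) If $m=3$, $u=iy\neq0$ and $s=0$, then there is $c>0$ such that $H(p)$ is not $O(e^{cp})$. So for integer exponents no polynomial bound holds in general.

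Hence, for $w\in\partial D$, the Borel formula holds for all $z\neq w$ if and only if $w$ is weakly pseudoconvex.

Finally, we extend the breakdown of analyticity to all dimensions.

**Theorem 4.** Let $\Omega\subset\mathbb R^d$, $d\geq2$, be a bounded convex domain with real-analytic boundary, and let $B$ be the Bergman kernel of $\Omega+i\mathbb R^d$. Suppose that the second fundamental form of $\partial\Omega$ is degenerate at $x_0$. Then for every bounded open set $U\subset\mathbb R^d$ containing $0$, there is $y\in\partial U$ such that $B$ has no real-analytic extension to a neighbourhood of $(x_0+iy,x_0)$.

Together with [FH01], this shows that $B$ is analytic off the boundary diagonal if and only if $\Omega$ is strongly convex. For $d\ge3$ I know of no earlier proof that singular pairs exist over every degenerate point. We do not determine the full singular set.

Inserting a parameter into the residue integral is Kamimoto's idea. What is new in the proof of Theorem 1 is a phase that counts the zeros with exponentially small error, together with a contour estimate that is uniform in $u$.

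Below, $C$ and $c$ denote positive constants and $A$ denotes a nonzero constant. Their values may change from line to line.

## 2. A phase that counts the zeros

Put $\Phi(a)=\varphi(ia)$, so that $b_j=-2\pi/\Phi'(a_j)$. For $\operatorname{Re}a\ge0$ put
$$X=X(a)=c_2a^{n'},\qquad r=|X|,\qquad \gamma=\frac{n-2}{2(n-1)}.$$
Then $|\arg X|\le\pi/2+\theta$.

We use the following case of a theorem of Wright ([Wr]; also [GLM, Theorem 2.1.3], with parameters $-1/n$ and $1-1/n$). For $n\ge4$ and each $\eta>0$, as $t\to\infty$ in $|\arg t|\le\pi-\eta$,
$$M(t):=\sum_{l\ge0}\frac{(-t)^l}{l!\,\Gamma(1-\frac{l+1}n)}=A_0Y^{\frac1n-\frac12}e^{-Y}\bigl(1+O(1/Y)\bigr),\qquad Y=\tfrac12c_1t^{n'}, \tag{2.1}$$
where $A_0>0$.

**Lemma 1.** There are entire functions $\Phi_0,\dots,\Phi_{m-1}$ with sum $\Phi$, and a constant $c_0>0$, such that uniformly in $\operatorname{Re}a\ge0$,
$$\Phi_k(a)=c_0e^{i(\beta_k/2-\pi/4)}a^{-\gamma}\exp\Bigl(\frac{i\pi e^{i\beta_k}}{\cos\theta}X\Bigr)\bigl(1+O(1/r)\bigr),\qquad \beta_k=(4k+1)\theta. \tag{2.2}$$

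*Proof.* Let $\epsilon=e^{2\pi i/n}$ and
$$\varphi_k(v)=\Bigl(\int_0^{\epsilon^k\infty}-\int_0^{\epsilon^{k+1}\infty}\Bigr)e^{-2w^n+2vw}\,dw .$$
Then $\varphi=\sum_{k=0}^{m-1}\varphi_k$ and $\varphi_k(v)=\epsilon^k\varphi_0(\epsilon^kv)$. Expanding $e^{2vw}$ and using the reflection formula for $\Gamma$ gives
$$\varphi_0(v)=-\frac{2\pi i}{n}\,2^{-1/n}e^{i\pi/n}M\bigl(2^{1/n'}e^{-i\pi/n'}v\bigr).$$
By (2.1),
$$\varphi_0(v)=c_0v^{-\gamma}e^{c_1v^{n'}}\bigl(1+O(|v|^{-n'})\bigr)\qquad(0\le\arg v\le2\pi-2\pi/n).$$
This range contains $v=\epsilon^kia$ for $0\le k\le m-1$. Setting $\Phi_k(a)=\varphi_k(ia)$ gives (2.2). ∎

Since $\beta_{m-1}=\pi-\theta$, the exponentials in $\Phi_0$ and $\Phi_{m-1}$ are $e^{(i\pi-\kappa)X}$ and $e^{(-i\pi-\kappa)X}$. For large $a$ in the right half-plane we can therefore define a holomorphic function $\zeta$ by
$$e^{2\pi i\zeta(a)}=-\frac{\Phi_0(a)}{\Phi_{m-1}(a)},\qquad \zeta=X+h_0+O(1/r),\qquad h_0\in\frac m{4m-2}+\mathbb Z. \tag{2.3}$$

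**Lemma 2.** If $\operatorname{Re}a\ge0$, $|a|$ is large and $\operatorname{dist}(\zeta,\mathbb Z)\ge\frac14$, then
$$|\Phi(a)|^{-1}\le C|a|^\gamma\exp(\kappa\operatorname{Re}X-\pi|\operatorname{Im}X|). \tag{2.4}$$
For a suitable choice of the integer in $h_0$, there is $\kappa_1>\kappa$ such that
$$\zeta_j:=\zeta(a_j)=j+O(e^{-\kappa_1j}),\qquad |b_j|\le Cj^Ce^{\kappa j}. \tag{2.5}$$

*Proof.* Let $X=re^{-i\omega}$ with $0\le\omega\le\pi/2+\theta$. By (2.2),
$$|\Phi_k/\Phi_0|\le C\exp\Bigl(-\frac{2\pi r}{\cos\theta}\sin(2k\theta)\cos\bigl((2k+1)\theta-\omega\bigr)\Bigr).$$
For $1\le k\le m-2$ we have $|(2k+1)\theta-\omega|\le\pi/2-2\theta$. Hence
$$\Phi=\Phi_0\bigl(1-e^{-2\pi i\zeta}+O(e^{-cr})\bigr)\qquad(\operatorname{Im}a\le0). \tag{2.6}$$
Symmetrically, $\Phi=\Phi_{m-1}(1-e^{2\pi i\zeta}+O(e^{-cr}))$ for $\operatorname{Im}a\ge0$. These formulas give (2.4).

In the half-strip where $|\operatorname{Im}X|\le1$ and $\operatorname{Re}X$ is large, (2.2) gives
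$$\Phi/\Phi_{m-1}=1-e^{2\pi i\zeta}+O(e^{-\kappa_1\operatorname{Re}X}). \tag{2.7}$$
For $m=2$ the error term is zero, and we take $\kappa_1=\kappa+1$. For $m\ge3$ we take
$$\kappa_1=\pi(\sin5\theta-\sin\theta)/\cos\theta .$$
In that case $5\theta\le\pi/2$, so $\sin5\theta\ge10\theta/\pi>2\sin\theta$. Thus $\kappa_1>\kappa$.

Cauchy's estimates give $d\zeta/dX=1+o(1)$, so $\zeta$ is a conformal coordinate on the half-strip. By (2.7) and Rouché's theorem, each disc $|\zeta-l|<\frac14$, with $l$ a large integer, contains exactly one zero of $\Phi$. This zero satisfies $\zeta=l+O(e^{-\kappa_1l})$.

By (2.4) there are no other large zeros in the right half-plane. So these zeros are consecutive $a_j$, and shifting $\zeta$ by an integer makes $l=j$. The bound on $b_j$ follows by integrating $da/\Phi$ around $|\zeta-j|=\frac14$. ∎

Put $R_j=j+\frac12-h_0$. For large $j$, (2.4) applies on the whole arc $r=R_j$.

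## 3. The generating function

Fix a large $J$. Let $\mathcal C$ consist of the two rays $\arg X=\pm\pi/3$, $r\ge R_J$, and the arc $r=R_J$ between them. Orient it from the upper ray to the lower ray. We may assume that $\operatorname{Re}a\ge a_1$ on $\mathcal C$, and that $|\zeta_j-j|<\frac14$ for $j>J$.

Let $F$ be holomorphic in $\operatorname{Re}a>0$, with $|F|\le Ce^{Cr}$ for $r\geq R_J$ and $|\arg X|\le\pi/3$. For all sufficiently small $p>0$,
$$\sum_{j\ge1}b_jF(a_j)p^j=\sum_{j\le J}b_jF(a_j)p^j+\sum_{j>J}b_jF(a_j)(p^j-p^{\zeta_j})+i\int_{\mathcal C}\frac{F(a)p^{\zeta(a)}}{\Phi(a)}\,da. \tag{3.1}$$
Indeed, close $\mathcal C$ by the arcs $r=R_j$. Their contributions tend to zero by (2.4), because $|p^\zeta|\le C_p\,p^{r/2}$ on them. By the residue theorem, the last term of (3.1) equals $\sum_{j>J}b_jF(a_j)p^{\zeta_j}$.

Let $\Delta=\{p:|p-\frac12|\le\frac12\}$.

**Proposition 3.** There are $\delta\in(0,1)$ and an open disc $\Delta'\supset\Delta$ with centre $\frac12$ such that
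$$G(u,p)=\sum_{j\ge1}b_je^{ia_ju}p^j$$
extends holomorphically from small $p$ to $\mathbb C\times\Delta'$. The extension satisfies $G(u,1)=P(u)$ and
$$|G(x+iy,p)|\le C\exp\bigl((1-\delta)x^n-a_1y\bigr)\qquad(y\ge0), \tag{3.2}$$
$$|G(u,p)|\le C\exp(C|u|^n)\qquad(u\in\mathbb C). \tag{3.3}$$

*Proof. Step 1: a numerical inequality.* Put
$$\Lambda=\frac{\pi}{2\cos\theta}\Bigl(\sin\frac{\pi}{3n'}\Bigr)^{n'}.$$
We claim that
$$\frac{\kappa-\log2}{2}-\frac{\pi}{\sqrt3}+\Lambda<-0.1. \tag{3.4}$$
For $n=4$ the left side is $\frac\pi{\sqrt3}(2^{-2/3}-\frac12)-\frac12\log2=-0.110\ldots$. For $n\ge6$ we have $\theta\le\pi/10$, so $\kappa<1.03$ and $\Lambda\le\frac{\pi\sqrt3}{4\cos(\pi/10)}<1.44$. The left side is then less than $-0.2$.

*Step 2: the region of continuation.* Write $p=e^{\ell+i\vartheta}$. On $\Delta\setminus\{0\}$ we have $|\vartheta|<\pi/2$ and $\ell\le\log\cos\vartheta$. Maximizing in $\vartheta$ gives
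$$\tfrac12\ell+\tfrac{\sqrt3}2|\vartheta|\le M_0:=\frac\pi{2\sqrt3}-\frac{\log2}2 .$$
Fix $0<\eta<\kappa_1-\kappa$, and let
$$V=\Bigl\{p:\ |\vartheta|<\pi,\ \ \ell<\eta,\ \ \tfrac12\ell+\tfrac{\sqrt3}2|\vartheta|<M_0+0.05\Bigr\}.$$
This is a connected open set containing $\Delta\setminus\{0\}$. By (2.3), (2.4) and (3.4), on the two rays of $\mathcal C$,
$$\Bigl|\frac{p^\zeta}{\Phi}\Bigr|\le Cr^C\exp\Bigl(r\Bigl[\frac{\ell+\kappa}2+\frac{\sqrt3}2(|\vartheta|-\pi)\Bigr]\Bigr)\le Cr^Ce^{-(\Lambda+0.05)r}. \tag{3.5}$$
By (2.5),
$$|b_j(p^j-p^{\zeta_j})|\le Cj^Ce^{-(\kappa_1-\kappa-\eta)j}. \tag{3.6}$$
Both estimates are uniform for $p\in V$ bounded away from $0$.

Take $F(a)=e^{iua}$ in (3.1). For every $\eta'>0$, Young's inequality gives
$$|e^{iua}|\le\exp(\eta'r+C_{\eta'}|u|^n).$$
So the right side of (3.1) is holomorphic on $\mathbb C\times V$, and it satisfies (3.3) for $|p|\ge e^{-\kappa}/2$. On the disc $|p|<e^{-\kappa}/2$, the original series converges and satisfies (3.2) and (3.3).

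This disc has connected intersection with $V$, so the two definitions agree there. The union of the disc and $V$ is a neighbourhood of $\Delta$, and we choose $\Delta'$ inside it.

*Step 3: proof of (3.2).* Let $y\ge0$, $p\in V$ and $|p|\ge e^{-\kappa}/2$. Both sums on the right of (3.1) are $O(e^{-a_1y})$. On $\mathcal C$,
$$\operatorname{Re}(iua)\le|x||\operatorname{Im}a|-a_1y\le(1-\delta)x^n+(1-\delta)^{-\frac1{n-1}}\frac{c_1}2|\operatorname{Im}a|^{n'}-a_1y .$$
On the rays, $\frac{c_1}2|\operatorname{Im}a|^{n'}=\Lambda r$. Choose $\delta$ so that $(1-\delta)^{-1/(n-1)}\Lambda<\Lambda+0.02$. Then (3.5) gives (3.2).

*Step 4: the value at $p=1$.* Here the second sum on the right of (3.1) vanishes. By (2.4), $1/\Phi$ decays exponentially in $r$ for $\pi/3\le|\arg X|\le\pi/2+\theta$. So we may move $\mathcal C$ to the imaginary axis, crossing the poles $a_1,\dots,a_J$. This gives
$$G(u,1)=i\int_{i\infty}^{-i\infty}\frac{e^{iua}}{\Phi(a)}\,da=P(u).\qquad∎$$

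## 4. Proof of Theorem 1

Since $P$ is even, we may assume $y\ge0$. Define
$$\mathcal G(p)=\int_0^\infty e^{-s\tau}G(u\tau^{1/n},p)\,\tau^\nu d\tau\qquad(p\in\Delta').$$
By (3.2) and $\operatorname{Re}s\ge x^n$, the integrand is bounded by
$$C\tau^\nu\exp\bigl(-\delta\tau\operatorname{Re}s-a_1y\tau^{1/n}\bigr).$$
So the integral converges absolutely unless $u=0=\operatorname{Re}s$, and
$$|\mathcal G|\le C\,\Gamma(N)(a_1y)^{-N},\qquad |\mathcal G|\le C_\nu|u|^{-N}. \tag{4.1}$$

Now suppose $|u|^n<c|s|$ with $c$ small. By (3.3), the same integral taken along $\arg\tau=-\arg s$ converges and is at most $C_\nu|s|^{-\nu-1}$. We check that the two integrals agree.

For fixed $s$ with $\operatorname{Re}s>0$ and sufficiently small $u$, this follows from (3.3) and Cauchy's theorem. The identity theorem extends it to the convex set
$$\{u:\ y>0,\ x^n<\operatorname{Re}s,\ |u|^n<c|s|\}.$$
Dominated convergence extends it to the remaining points of absolute convergence. At $u=0=\operatorname{Re}s$, the rotated integral is the definition.

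Thus at every point of $\mathcal R$ the function $\mathcal G$ is holomorphic on $\Delta'$, and
$$|\mathcal G|\le C_\nu(|u|^n+|s|)^{-\nu-1}. \tag{4.2}$$
Its Taylor coefficients at $0$ are $b_jS_j$, and $\mathcal G(1)=K$.

We finish with the classical contour argument for Borel and Euler sums (compare [Ha, Chapter VIII]). Fix a circle $\mathcal O\subset\Delta'$ with centre $\frac12$ and radius greater than $\frac12$. On it, $\operatorname{Re}(1/\sigma)<1$. So there are a large $q$ and a number $\rho\in(0,1)$ with
$$\operatorname{Re}(1/\sigma)\le\rho,\qquad|q+1/\sigma|\le\rho(1+q)\qquad(\sigma\in\mathcal O).$$
Cauchy's formula for the Taylor coefficients gives
$$H(p)=\frac1{2\pi i}\oint_{\mathcal O}\mathcal G(\sigma)e^{p/\sigma}\frac{d\sigma}\sigma,\qquad T_k=\frac1{2\pi i}\oint_{\mathcal O}\mathcal G(\sigma)\frac{(q+1/\sigma)^k}{(1+q)^{k+1}}\frac{d\sigma}\sigma,$$
with $T_0=0$. The stated bounds follow from (4.1) and (4.2). Both $\int_0^\infty e^{-p}H(p)\,dp$ and $\sum_k T_k$ equal
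$$\frac1{2\pi i}\oint_{\mathcal O}\frac{\mathcal G(\sigma)}{\sigma-1}\,d\sigma=\mathcal G(1)=K.\qquad∎$$

## 5. Proof of Theorem 2

Assume $y>0$, and put
$$E(a)=\int_0^\infty e^{-s\tau+iau\tau^{1/n}}\tau^\nu d\tau\qquad(\operatorname{Re}a>0), \tag{5.1}$$
so that $S_j=E(a_j)$. If $s\ne0$, rotating the ray shows that $E$ extends to an entire function, with $E(0)=\Gamma(\nu+1)s^{-\nu-1}\ne0$. If $s=0$, then $x=0$ and $E(a)=n\Gamma(N)(ya)^{-N}$.

*A bound for $E$.* Put $\alpha=\pi/(2n)$. The function $-\log\cos t$ has positive Taylor coefficients in $t^2$. Also $\theta\le4\alpha/3$, and $1+(4/3)^{2l}<2^{2l}$ for $l\ge1$. Hence $\cos2\alpha<\cos\alpha\cos\theta$, and we can choose $\lambda$ with
$$\cos2\alpha/\cos\alpha<\lambda<\cos\theta .$$
For $\operatorname{Re}X\ge-1$ and $r\to\infty$, we have $|\arg a|\le\pi/2-\alpha+o(1)$. Since $y\ge|x|\tan\alpha$, it follows that for large $r$
$$\operatorname{Re}(iau)\le|a|(\lambda|x|-cy).$$
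Young's inequality gives
$$\lambda|a||x|\tau^{1/n}-x^n\tau\le\frac{c_1}2(\lambda|a|)^{n'}=\frac{\pi\lambda^{n'}}{2\cos\theta}\,r .$$
Therefore, even with absolute values inside (5.1),
$$|E(a)|\le Ce^{(\pi/2-c)r}\qquad(\operatorname{Re}X\ge-1,\ r\text{ large}). \tag{5.2}$$

*A contour formula.* Fix $0<X_*<X(a_1)$. We claim that
$$H_h(p)=i\int_{\operatorname{Re}X=X_*}\frac{E(a)\,p^{X+h}}{\Phi(a)\,\Gamma(X+h+1)}\,da, \tag{5.3}$$
with downward orientation. By Stirling's formula, (2.4) and (5.2), on the arcs $r=R_j$, $\operatorname{Re}X\ge X_*$, the integrand is at most
$$C_p\,r^C\exp\Bigl(-\operatorname{Re}X\Bigl(\log\frac r{ep}-\kappa\Bigr)-\frac\pi2|\operatorname{Im}X|+\Bigl(\frac\pi2-c\Bigr)r\Bigr).$$
For large $j$ this is at most $C_p\,r^Ce^{-cr}$. So the residue theorem proves (5.3).

In the strip $-1\le\operatorname{Re}X\le X_*$, the same estimates bound the integrand by $Cp^{\operatorname{Re}X+h}e^{-cr}$ for large $r$. Fubini's theorem now gives
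$$\int_0^\infty e^{-p}H_h(p)\,dp=i\int_{\operatorname{Re}X=X_*}\frac{E(a)}{\Phi(a)}\,da=K.$$
For the last equality, insert (5.1), interchange the integrals, and move the $a$-contour to the imaginary axis.

*Asymptotics.* Fix a small $\eta>0$. For large $p$, deform the line in (5.3) to the contour consisting of:

- the arc $r=1/\log p$, $|\arg X|\le(\pi+\theta)/2$;
- the two segments on $\arg X=\pm(\pi+\theta)/2$ from this arc to $\operatorname{Re}X=-\eta$;
- the two vertical half-lines from there to infinity.

The deformation stays in $\operatorname{Re}a>0$ and crosses no pole. The half-lines contribute $O(p^{h-\eta})$. As $X\to0$,
$$\frac{E(a)}{\Phi(a)\Gamma(X+h+1)}\frac{da}{dX}\sim AX^{-\mu},\qquad \mu=\begin{cases}1/n,&s\ne0,\\ 1/n+N/n',&s=0.\end{cases}$$
Substitute $X=\xi/\log p$ on the arc and the segments. Dominated convergence and Hankel's formula $\int e^\xi\xi^{-\mu}d\xi=\pm2\pi i/\Gamma(\mu)\ne0$ give
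$$H_h(p)\sim Ap^h(\log p)^{\mu-1}.$$
The two values of $\mu-1$ are $-1/n'$ and $(N-1)/n'$. ∎

## 6. Proof of Theorem 3

Take $y>0$, define $E$ by (5.1), and let $\mathcal G(p)=\sum b_jS_jp^j$ for small $p$. For large $\sigma$,
$$\mathcal G(1/\sigma)=\sigma\int_0^\infty e^{-\sigma p}H(p)\,dp. \tag{6.1}$$

**(a)** If the Borel integral converges, the right side of (6.1) is holomorphic for $\operatorname{Re}\sigma>1$. Then $\mathcal G$ extends holomorphically to the interior $\Delta^\circ$ of $\Delta$. We show that this is impossible for suitable $z$.

Strict pseudoconvexity means $x_0=\operatorname{Re}w_1\neq0$. The symmetry $(z_1,z_2)\mapsto(-\bar z_1,-\bar z_2)$ conjugates $H$, so we may assume $x_0>0$. For $z$ near $w$, the pair $(u,s)$ is near $(2x_0,2x_0^n)$. Then $\operatorname{Re}s>0$ and $|E|\le Ce^{Cr}$, so (3.1) applies with $F=E$.

Since $x,y>0$, the function $E$ is bounded in the first quadrant. By (3.5) and (3.6), every term on the right of (3.1) is holomorphic in $\Delta^\circ$, except possibly the integral over the lower ray.

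On that ray put $\tau_0=(iau/(ns))^{n'}$. The argument of $s\tau_0$ is close to $\pi/6+\theta\le\pi/3$. So we may rotate the $\tau$-ray onto the ray through $\tau_0$ and apply Laplace's method:
$$E(a)=n\tau_0^{\nu+1}\int_0^\infty e^{s\tau_0(nt-t^n)}t^{N-1}dt\sim A\,\tau_0^{\nu+1/2}e^{(n-1)s\tau_0}.$$
Here
$$(n-1)s\tau_0=Q(i\pi-\kappa)X,\qquad Q=\tfrac12u^{n'}s^{-1/(n-1)}.$$
By (2.6), $\Phi\sim\Phi_0$ on the lower ray. Hence, for $p=e^L$ and locally uniformly in $L$,
$$\frac{E(a)p^\zeta}{\Phi(a)}\frac{da}{dX}\sim Ae^{Lh_0}X^{(N-2)/n}e^{(L-L_*)X},\qquad L_*=(Q-1)(\kappa-i\pi).$$
The integral over the lower ray is therefore holomorphic in the half-plane
$$\Pi=\{L:\operatorname{Re}((L-L_*)e^{-i\pi/3})<0\}.$$
At $L=L_*-\varepsilon e^{i\pi/3}$ it is asymptotic to $A\varepsilon^{-1-(N-2)/n}$ as $\varepsilon\downarrow0$, so it is unbounded.

The set $\log\Delta^\circ=\{\ell+i\vartheta:|\vartheta|<\pi/2,\ \ell<\log\cos\vartheta\}$ is convex. Its intersection with $\Pi$ is thus connected, and it contains all large negative reals. By the identity theorem, $\mathcal G$ cannot be holomorphic in $\Delta^\circ$ if $L_*\in\log\Delta^\circ$.

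For $z=(w_1,w_2+t)$ with $t$ real,
$$Q=\Bigl(1-\frac{it}{2x_0^n}\Bigr)^{-1/(n-1)},\qquad L_*=\frac{(\pi+i\kappa)\,t}{2(n-1)x_0^n}+O(t^2).$$
For small $t<0$ this value of $L_*$ lies in $\log\Delta^\circ$. By continuity, the same holds at all nearby $z\in\partial D$ with $y>0$. This proves (a).

**(b)** Here $\theta=\pi/10$, $\beta_1=\pi/2$, and $\Phi=\Phi_2(1-e^{2\pi i\zeta}+\Phi_1/\Phi_2)$. By Cauchy's estimates, the derivative of $\Phi_1/\Phi_2$ is exponentially small on the positive axis. So
$$\zeta_j-j\sim\frac{\Phi_1(a_j)}{2\pi i\,\Phi_2(a_j)},\qquad\Phi'(a_j)\sim-2\pi i\,\zeta'(a_j)\Phi_2(a_j).$$
Now use (2.2), $X(a_j)=j-h_0+o(1)$ and $S_j=n\Gamma(N)(ya_j)^{-N}$. For some real $\beta$ they give
$$b_jS_j(\zeta_j-j)\sim Aj^\beta p_*^{-j},\qquad p_*=\exp\Bigl(\frac\pi{\cos\theta}-2\kappa\Bigr)>1. \tag{6.2}$$

Apply (3.1) with $F=E$, which is bounded on $\mathcal C$. Since $\log p_*+\kappa<\sqrt3\pi$, (2.4) shows that the integral is holomorphic near $(0,p_*]$. The infinite sum on the right of (3.1) equals
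$$-\log p\,\sum_{j>J}b_jS_j(\zeta_j-j)p^j$$
plus a function holomorphic near $(0,p_*]$. Indeed, each remainder term has an extra exponentially small factor $\zeta_j-j$.

By (6.2), a sufficiently high derivative of this power series is unbounded as $p\uparrow p_*$. So the continuation of $\mathcal G$ along the positive axis is singular at $p_*$. By (6.1), $H$ is not $O(e^{cp})$ for any $c<1/p_*$. ∎

## 7. Proof of Theorem 4

The notation in this section is independent of the preceding ones. Step 2 uses a Gaussian (FBI) transform. The normal-families argument in Step 3 follows Christ [Ch13], who used it for strongly convex weights.

Translate so that $x_0=0$, and let $\mathbf e$ be the outer unit normal there. A compact real-analytic hypersurface contains no segment. Hence $x\cdot\mathbf e<0$ on $\overline\Omega\setminus\{0\}$. The standard Fourier representation of the Bergman kernel of a tube (see [FH01]) is $B(z,w)=k(z+\bar w)$, where
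$$k(Z)=(2\pi)^{-d}\int_{\mathbb R^d}\frac{e^{Z\cdot\xi}}{\mathcal A(\xi)}\,d\xi,\qquad\mathcal A(\xi)=\int_\Omega e^{2x\cdot\xi}dx,\qquad\operatorname{Re}Z\in2\Omega .$$
For $X\in2\Omega$, the function $e^{X\cdot\xi}/\mathcal A(\xi)$ and all its derivatives decay exponentially. So $Y\mapsto k(X+iY)$ is a Schwartz function.

Suppose that $B$ extends real-analytically near $(iy,0)$ for every $y\in\partial U$. Since $k(iy+2W)=B(iy+W,\overline W)$, the function $k$ extends real-analytically, hence holomorphically, to a ball about each such $iy$. Any nonempty overlap of two such balls is convex and meets the tube, so the extensions agree.

By compactness, there are $r>0$ and $0<\varepsilon\le1$ such that $\operatorname{dist}(0,\partial U)>r$ and $k$ extends holomorphically to
$$\{Z:\ |\operatorname{Re}Z|<2\varepsilon,\ \operatorname{dist}(\operatorname{Im}Z,\partial U)<3r\}.$$

*Step 1: deforming the inversion formula.* Put $c_*=r^2/(32\lambda)$. Choose $\lambda\ge1$ so large that
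$$2x\cdot\mathbf e+2|x|^2/\lambda\le c_*\ \text{ on }\Omega,\qquad 6c_*\le\varepsilon,\qquad-\tfrac12c_*\mathbf e\in2\Omega. \tag{7.1}$$
The first inequality is automatic for $|x|\le r/8$. On the rest of $\overline\Omega$ it holds for large $\lambda$, because $x\cdot\mathbf e$ has a negative upper bound there.

Choose a smooth function $h:\mathbb R^d\to[-c_*/2,\varepsilon]$ such that $h(Y)=\varepsilon$ when $\operatorname{dist}(Y,\partial U)\le r$, and $h(Y)=-c_*/2$ when $\operatorname{dist}(Y,\partial U)\ge2r$. Put $Z(Y)=h(Y)\mathbf e+iY$. Fourier inversion on $\operatorname{Re}Z=-\frac12c_*\mathbf e$, followed by Stokes' theorem, gives for real $\xi$
$$\frac1{\mathcal A(\xi)}=\int e^{-Z(Y)\cdot\xi}\,d\mu(Y),\qquad d\mu=k(Z(Y))\det\Bigl(-i\frac{\partial Z}{\partial Y}\Bigr)dY .$$
The complex measure $\mu$ has finite total variation. For $\tau\ge1$ and real $\xi$, define
$$g_\tau(\xi)=\mathcal A(\tau\xi)\int_{\mathbb R^d\setminus U}e^{-\tau Z\cdot\xi}d\mu=1-\mathcal A(\tau\xi)\int_Ue^{-\tau Z\cdot\xi}d\mu. \tag{7.2}$$

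*Step 2: $g_\tau$ is exponentially small near $\mathbf e$.* Let
$$F_\tau(y)=\int_{\mathbb R^d}e^{i\tau y\cdot\xi-\lambda\tau|\xi-\mathbf e|^2}g_\tau(\xi)\,d\xi .$$
Use the first expression in (7.2) when $y\in U$, and the second when $y\notin U$. In either case, exactly one of $y$ and the integration variable $Y$ lies in $U$.

Insert the definition of $\mathcal A$ and integrate in $\xi$ first. This produces $(\pi/\lambda\tau)^{d/2}e^{\tau\Psi}$, where
$$\Psi=W\cdot\mathbf e+\frac{W\cdot W}{4\lambda},\qquad W=2x-h(Y)\mathbf e+i(y-Y).$$
By (7.1),
$$\operatorname{Re}\Psi\le c_*+\Bigl(-h+\frac{h^2}{2\lambda}\Bigr)-\frac{|y-Y|^2}{4\lambda}.$$
There are two cases.

- If $|y-Y|\ge r$, the bracket is at most $c_*$, and $|y-Y|^2/(8\lambda)\ge4c_*$.
- If $|y-Y|<r$, the segment $[y,Y]$ meets $\partial U$. So $h(Y)=\varepsilon$, and the bracket is at most $-\varepsilon/2\le-3c_*$.

In both cases
$$\operatorname{Re}\Psi\le-2c_*-|y-Y|^2/(8\lambda).$$
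The term $1$ in (7.2) is used only when $|y|\ge r$. Its contribution has modulus $(\pi/\lambda\tau)^{d/2}e^{-\tau|y|^2/(4\lambda)}$.

Consequently $\|F_\tau\|_{L^1}\le Ce^{-2c_*\tau}$. Fourier inversion gives
$$|g_\tau(\xi)|\le C\tau^de^{-c_*\tau}\qquad\text{for real }\xi\text{ with }\lambda|\xi-\mathbf e|^2\le c_*. \tag{7.3}$$

*Step 3: the support function is analytic.* The second expression in (7.2) is entire in $\xi$, and is $O(e^{C\tau})$ on compact sets. Combine this with (7.3) and apply the two-constants theorem in one variable at a time. We find that $g_\tau\to0$ uniformly on a fixed complex ball about $\mathbf e$. By (7.2), $\mathcal A(\tau\xi)$ has no zero on this ball for large $\tau$.

The functions $(2\tau)^{-1}\log\mathcal A(\tau\xi)$, taken real at real points, are therefore holomorphic on the ball. Their real parts are uniformly bounded above. At real points they converge to the support function
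$$\sigma(\xi)=\sup_{x\in\Omega}x\cdot\xi .$$
By the Borel–Carathéodory inequality and Montel's theorem, $\sigma$ is real analytic near $\mathbf e$.

Since $\sigma\ge0=\sigma(\mathbf e)$, it follows that $\sigma(\mathbf e+\eta)\le C|\eta|^2$ for small real $\eta$. For $x\in\overline\Omega$ near $0$, take $\eta=x/(2C)$. Then
$$x\cdot\mathbf e\le C|\eta|^2-x\cdot\eta=-\frac{|x|^2}{4C}.$$
So the second fundamental form at $0$ is nondegenerate, which contradicts the hypothesis. ∎

## References

[CG] M. Christ and D. Geller, Counterexamples to analytic hypoellipticity for domains of finite type, *Ann. of Math.* 135 (1992), 551–566.

[Ch91] M. Christ, Remarks on the breakdown of analyticity for $\bar\partial_b$ and Szegő kernels, in *Harmonic Analysis (Sendai, 1990)*, Springer, 1991, 61–78.

[Ch13] M. Christ, Off-diagonal decay of Bergman kernels: on a conjecture of Zelditch, arXiv:1308.5644.

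[FH98] G. Francsics and N. Hanges, Analytic regularity for the Bergman kernel, *Journées Équations aux dérivées partielles* (1998), exp. 5.

[FH01] G. Francsics and N. Hanges, Analytic singularities of the Bergman kernel for tubes, *Duke Math. J.* 108 (2001), 539–580.

[GLM] R. Gorenflo, Yu. Luchko and F. Mainardi, Analytical properties and applications of the Wright function, *Fract. Calc. Appl. Anal.* 2 (1999), 383–414; arXiv:math-ph/0701069.

[Ha] G. H. Hardy, *Divergent Series*, Oxford, 1949.

[Ka96] J. Kamimoto, Breakdown of analyticity for $\bar\partial_b$ and Szegö kernels, arXiv:math/9607201. Published as: On the singularities of non-analytic Szegö kernels, *J. Math. Sci. Univ. Tokyo* 6 (1999), 13–39.

[Ka01] J. Kamimoto, Non-analytic Bergman and Szegö kernels for weakly pseudoconvex tube domains in $\mathbb C^2$, *Math. Z.* 236 (2001), 585–603.

[KKK] J. Kamimoto, H. Ki and Y.-O. Kim, On the multiplicities of the zeros of Laguerre–Pólya functions, *Proc. Amer. Math. Soc.* 128 (2000), 189–194.

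[Na] A. Nagel, Vector fields and nonisotropic metrics, in *Beijing Lectures in Harmonic Analysis*, Ann. of Math. Stud. 112 (1986), 241–306.

[Po] G. Pólya, On the zeros of an integral function represented by Fourier's integral, *Messenger of Math.* 52 (1923), 185–188.

[Wr] E. M. Wright, The generalized Bessel function of order greater than one, *Quart. J. Math. Oxford* 11 (1940), 36–48.
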